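\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dgm}{\mathrm{dgm}^{\mathrm{VR}}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rad}{\mathbf{rad}}
\newcommand{\diam}{\mathbf{diam}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\F}{\mathbb F}

\title{Vietoris-Rips Persistence Diagrams of Spaces With $n$ Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $n$ and $k$, how many points the degree $k$ Vietoris-Rips persistence diagram of an $n$-point metric space can have. G\'omez and M\'emoli solved this problem for $n\le 2k+2$, and Beers and Botnan found the maximum for $k=1$. We prove that (1) the maximum is the $k$-th Betti number $T(n,k)$ of the clique complex of the $(k+1)$-partite Tur\'an graph, and the spaces that attain it are described by explicit inequalities between distances, (2) for $k\geq1$, the total persistence is at most $T(n,k)$ times half the radius, with a unique extremal space up to scale, and (3) if $n=2k+2+j$, the diagram can be read from a subspace with $O(j^2)$ points and computed with $O(n^2)+2^{O(j)}$ operations. The upper bounds come from applying Zykov's symmetrization to a whole filtration at once.
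\end{abstract}

\tableofcontents

\section{Introduction}
The persistence set $\mathbf D^{\VR}_{n,k}$ of a metric space, studied by G\'omez and M\'emoli in \cite{GM}, collects the degree $k$ Vietoris-Rips persistence diagrams of its subsets with at most $n$ points. To store or compare such sets, one needs to know how large the diagram $\dgm_k(X)$ of an $n$-point space $X$ can be, and how hard it is to compute.

\paragraph{Spaces with at most $2k+2$ points.}
The main theorem of \cite{GM} answers both questions in the first non-trivial range. Let $t_b(X)$ be the maximum over $x\in X$ of the second largest distance from $x$. Let $t_d(X)=\rad(X)$ be the minimum over $x\in X$ of the largest distance from $x$. By \cite[Theorem 4.4]{GM}, $\dgm_k(X)$ is empty if $n<2k+2$. If $n=2k+2$, it is $\{(t_b(X),t_d(X))\}$ when $t_b(X)<t_d(X)$, and is empty otherwise. Hence it can be found in $O(n^2)$ steps. Moreover, $t_d(X)\le 2t_b(X)$ when $k\ge1$ \cite[Lemma 5.1]{GM}.

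\paragraph{Larger spaces.}
Write $n=(k+1)m+s$ with $0\le s\le k$, and define
\[
T(n,k):=m^s(m-1)^{k+1-s}\quad\text{if } n\ge 2k+2,\qquad T(n,k):=0\quad\text{otherwise.}
\]
A partition is \emph{balanced} if the sizes of its blocks differ by at most 1. Take a balanced partition of $n\geq 2k+2$ points into $k+1$ blocks. Put points of different blocks at distance $t$, and points of the same block at distance $2t$. The diagram of this \emph{Tur\'an space} consists of $T(n,k)$ copies of $(t,2t)$.

It is known that no flag complex on $n$ vertices has $k$-th Betti number larger than $T(n,k)$ \cite{Koz,BB}. This only bounds the number of classes that are alive at one scale. A diagram also counts classes with disjoint lifetimes, so it could a priori be much larger.

\subsection{Contributions}
We extend each of the above results of \cite{GM} to all $n$. Points of a diagram are counted with multiplicity, and the coefficient field $\F$ is arbitrary.

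\paragraph{The number of points in a diagram.}
\begin{theorem}\label{thm:main}
Let $X$ be a metric space with $n$ points and let $k\ge0$. Then:
\begin{enumerate}
\item[A.] $|\dgm_k(X)|\le T(n,k)$, and the bound is attained for every $n$ and $k$.
\item[B.] Let $k\ge1$ and $n\ge 2k+2$. Equality holds if and only if $X$ has a balanced partition into $k+1$ blocks with the following property. In every subset formed by two points from each block, all distances between different blocks are smaller than all distances within blocks.
\end{enumerate}
\end{theorem}
Since $T(2k+2,k)=1$, this contains the counting statements of \cite[Theorem 4.4]{GM}. More generally, $T(2k+2+j,k)=2^j$ for $0\le j\le k+1$.

\paragraph{Several degrees at once.}
For a partition $P$, let $\pi(P):=\prod_{A\in P}(|A|-1)$. A \emph{chain} is a sequence $P_1,\dots,P_p$ of partitions of a set in which $P_i$ has $i$ blocks and $P_{i+1}$ refines $P_i$.
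\begin{theorem}\label{thm:joint}
Let $c_1,c_2,\ldots\ge0$. The maximum of $\sum_{k\ge1}c_k|\dgm_k(X)|$ over all metric spaces with $n$ points equals the maximum of $\sum_{k=1}^{n-1}c_k\pi(P_{k+1})$ over all chains $P_1,\dots,P_n$ on $n$ points.
\end{theorem}

\paragraph{Total persistence.}
In degree $k\geq 1$, a point $(b,d)$ in the diagram of a large space need not satisfy $d\le 2b$. That inequality survives in an averaged form.
\begin{theorem}\label{thm:total}
Let $X$ be a metric space with $n\ge 2k+2$ points, where $k\ge1$. For every Borel measure $\mu$ on $(0,\infty)$,
\[
\sum_{(b,d)\in\dgm_k(X)}\mu\big([b,d)\big)\le T(n,k)\cdot\sup_{t>0}\mu\big([t,2t)\big),
\]
and the right side is the supremum of the left side over all $X$. In particular,
\[
\sum_{(b,d)\in\dgm_k(X)}\log_2\frac db\le T(n,k)\qquad\text{and}\qquad
\sum_{(b,d)\in\dgm_k(X)}(d-b)\le \frac12\,T(n,k)\cdot\rad(X).
\]
The last inequality is an equality if and only if $X$ is a Tur\'an space with $k+1$ blocks.
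\end{theorem}

\paragraph{A formula and an algorithm.}
Theorem \ref{thm:kernel} extends the formula $(t_b(X),t_d(X))$ to $n=2k+2+j$. It obtains $\dgm_k(X)$ by restricting a diagram of an explicit subspace with at most $3j(2j+5)$ points to an explicit interval of scales. It leads to the following.
\begin{theorem}\label{thm:algo}
If $|X|=n=2k+2+j$ with $j\geq0$, then $\dgm_k(X)$ can be computed from the distance matrix with $O(n^2)+2^{O(j)}$ operations. The implied constants are absolute.
\end{theorem}
The input has order $n^2$ entries and the diagram can have $2^j$ points. Thus, for algorithms that read the former and list the latter, only the constants can be improved.

\subsection{Related work}
The vanishing of $H_k$ for flag complexes with fewer than $2k+2$ vertices appears in \cite{Kah,Gof}. Kozlov \cite{Koz} maximized linear functions of the Betti numbers of a single flag complex, and Adamaszek \cite{Ada} gave another proof that their sum is at most $4^{n/5}$. Theorem \ref{thm:joint} and Corollary \ref{cor:all} are persistent counterparts of these results. In another direction, \cite{BGM} carries the case $n=2k+2$ over to dynamic metric spaces.

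The closest work is that of Beers and Botnan \cite{BB}. They prove Theorem \ref{thm:main}.A for $k=1$ by reducing it to triangle-free graphs, and they point out that this reduction is not available in higher degrees. For general $k$, they treat filtrations that stop at the number of edges of the Tur\'an graph. They also state an equality criterion for $k=1$, which needs the correction given by Theorem \ref{thm:main}.B; see Example \ref{ex:five}. Their total persistence is measured in numbers of edges rather than in distances, so it is a different quantity from the one in Theorem \ref{thm:total}.

Replacing a vertex by a copy of a non-neighbor is Zykov's symmetrization \cite{Zyk}, and an operation of this kind is used for Betti numbers in \cite{Koz}. The new step here is to alternate it with the removal of the last stage of the filtration. Section \ref{sec:algo} adapts the high-degree rule for vertex cover \cite{BG}, a branching argument of the type used in \cite{HW}, and Bar-Natan's method of simplifying a chain complex while it is being assembled \cite{BN}.

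\section{Background}
\subsection{Simplicial complexes}
We use reduced homology over $\F$ and write $\beta_k:=\dim\Ht_k$. The empty set is a simplex of dimension $-1$. Thus $\Ht_{-1}(\{\emptyset\})=\F$, while the void complex, which has no simplices, has no homology. Joins satisfy the natural isomorphism
\[
\Ht_k(K*L)\cong\bigoplus_{i+i'=k-1}\Ht_i(K)\otimes\Ht_{i'}(L).
\]
In particular, a join of $k$ complexes that each have a vertex has $\Ht_{k-2}=0$.

Given a partition $P$ with $p$ blocks, let $K(P)$ be the complex of sets that meet each block at most once. It is the join of the blocks, so its homology lies in degree $p-1$ and has dimension $\pi(P)$. If $P$ divides $n$ points into $k+1$ blocks, then $\pi(P)\le T(n,k)$. For $n\ge 2k+2$, equality holds exactly when $P$ is balanced, and $T(n-1,k)<T(n,k)$. These facts follow by moving one point at a time from a larger block to a smaller one.

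\subsection{Persistent homology}
\begin{defn}
A \emph{filtration} on a finite set $V$ is a function $f:2^V\to[0,\infty]$ that is monotone under inclusion. It is \emph{flag} if $f(\sigma)=\max\{f(\tau):\tau\subset\sigma,\ |\tau|\le2\}$ for all $\sigma$. For $r\in[0,\infty)$, let $K_r(f):=\{\sigma:f(\sigma)\le r\}$ and $K_{<r}(f):=\{\sigma: f(\sigma)<r\}$. We call $f(xy):=f(\{x,y\})$ the \emph{weight} of the pair $xy$.
\end{defn}
The module $\PH_k(f):=(\Ht_k(K_r(f)))_{r\ge0}$ is a finite sum of interval modules $[b,d)$ \cite{ZC}. We write $N(M)$ for the number of intervals of such a module, and $N_k(f):=N(\PH_k(f))$. The number of intervals born at $r$ is the dimension of the cokernel of $\Ht_k(K_{<r}(f))\to\Ht_k(K_r(f))$. For a metric space $X$, the flag filtration $f=\diam$ has $K_r(f)=\VR_r(X)$ and $N_k(f)=|\dgm_k(X)|$.

\begin{lemma}\label{lem:exact}
If $M'\to M\to M''$ is an exact sequence of such modules, then $N(M)\le N(M')+N(M'')$.
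\end{lemma}
\begin{proof}
Index the modules by the finitely many scales at which one of them changes. They become finitely generated graded $\F[x]$-modules, and $N$ is the least number of homogeneous generators. This number does not grow when passing to quotients. It does not grow when passing to submodules either, because a graded submodule of a free module of rank $N$ is free of rank at most $N$. Finally, $M$ is an extension of a submodule of $M''$ by a quotient of $M'$.
\end{proof}

\subsection{Links and twins}
\begin{defn}
For $v\in V$, the \emph{deletion} $f-v$ is the restriction of $f$ to $V\setminus\{v\}$. The \emph{link} $f_v$ is the filtration $\sigma\mapsto f(\sigma\cup\{v\})$ on $V\setminus\{v\}$. Two points $u\ne v$ are \emph{twins} if $f(uv)=\infty$ and exchanging $u$ and $v$ preserves $f$. A \emph{twin partition} is a partition of $V$ in which any two points of a block are twins.
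\end{defn}
Deletions and links of flag filtrations are flag.

\begin{lemma}\label{lem:link}
For every integer $k$ and every $v\in V$:
\begin{enumerate}
\item $\beta_k(K_r(f))\le\beta_k(K_r(f-v))+\beta_{k-1}(K_r(f_v))$ for all $r$.
\item $N_k(f)\le N_k(f-v)+N_{k-1}(f_v)$, with equality if $v$ has a twin.
\end{enumerate}
\end{lemma}
\begin{proof}
The relative chain complex of $(K_r(f),K_r(f-v))$ is the chain complex of $K_r(f_v)$ shifted by one degree. This gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to\PH_k(f_v)\to\PH_k(f-v)\to\PH_k(f)\to\PH_{k-1}(f_v)\to\cdots,
\end{equation}
and both inequalities follow, the second by Lemma \ref{lem:exact}. If $u$ is a twin of $v$, then $v\mapsto u$ defines a simplicial retraction $K_r(f)\to K_r(f-v)$ for all $r$ at once. Hence $\PH_k(f)\cong\PH_k(f-v)\oplus\PH_{k-1}(f_v)$.
\end{proof}

We use two operations on a flag filtration $f$. Both produce flag filtrations.

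\paragraph{Cloning.} Suppose that $f(uv)=\infty$. To \emph{replace $v$ by a clone of $u$} is to pass to the filtration $f'$ for which $f'-v=f-v$ and $v$ is a twin of $u$. The links $f'_v$ and $f_u$ have the same complexes. Twins outside $\{u,v\}$ remain twins.

\paragraph{Removing the last step.} Let $P$ be a twin partition with at least two blocks. All pairs between two given blocks have the same weight. Choose blocks $A\ne B$ for which this weight $t\in[0,\infty]$ is largest. Let $g(\sigma):=\infty$ if $\sigma$ meets both $A$ and $B$, and $g(\sigma):=f(\sigma)$ otherwise. Then $P$ is a twin partition for $g$, and
\begin{equation}\label{eq:last}
K_r(f)=K_r(g)\ \text{ for } r<t,\qquad K_r(f)=K(P)\ \text{ for } r\ge t.
\end{equation}
In particular, $g=f$ if $t=\infty$.

\section{The size of Vietoris-Rips persistence diagrams}
In this section we prove Theorems \ref{thm:main}.A, \ref{thm:joint} and \ref{thm:total}. We build the space one point at a time and count the intervals in the links of the new points. This count dominates the size of the diagram. It also controls total persistence, because links in a metric space have only short intervals.

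\subsection{Counting intervals in links}
Fix $c_1,c_2,\ldots\ge0$. For a filtration $h$ and $i\in\{0,1,2\}$, let $\|h\|_i:=\sum_{k\ge1}c_kN_{k-i}(h)$. By Lemma \ref{lem:link}, for $i=0,1$,
\begin{equation}\label{eq:norm}
\|h\|_i\le\|h-v\|_i+\|h_v\|_{i+1},\quad\text{with equality if $v$ has a twin.}
\end{equation}

\begin{defn}
Given a total order $\prec$ on $V$, let $f_v^\prec$ be the restriction of $f_v$ to $\{u:u\prec v\}$. Define
\[
\Lambda(f,\prec):=\sum_{v\in V}\|f_v^\prec\|_1\qquad\text{and}\qquad\Lambda(f):=\min_\prec\Lambda(f,\prec).
\]
\end{defn}

\begin{lemma}\label{lem:Lambda}
We have $\|f\|_0\le\Lambda(f)$. Moreover, $\Lambda(f)\le\Lambda(f-v)+\|f_v\|_1$, with equality if $v$ has a twin.
\end{lemma}
\begin{proof}
For the first claim, apply (\ref{eq:norm}) while deleting the points from last to first. For the second inequality, place $v$ at the end of an optimal order for $f-v$.

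Now let $u$ be a twin of $v$, and let $\prec$ be optimal for $f$. Since exchanging $u$ and $v$ preserves $f$, we may assume $u\prec v$. If $w\prec v$, then $f_w^\prec=(f-v)_w^\prec$. If $w\succ v$, then $u$ and $v$ are twins for $f_w^\prec$, so (\ref{eq:norm}) gives
\[
\|f_w^\prec\|_1=\|(f-v)_w^\prec\|_1+\|(f_v)_w^\prec\|_2.
\]
Summing over all points,
\[
\Lambda(f)=\Lambda(f-v,\prec)+\|f_v^\prec\|_1+\sum_{w\succ v}\|(f_v)_w^\prec\|_2\ \ge\ \Lambda(f-v)+\|f_v\|_1.
\]
The last step applies (\ref{eq:norm}) to $f_v$, deleting the points $w\succ v$ from last to first.
\end{proof}

\subsection{Symmetrization of flag filtrations}
\begin{theorem}\label{thm:sym}
Let $f$ be a flag filtration on $V\neq\emptyset$. Let $P$ be a partition of $V$ into $p$ blocks such that every pair inside a block has weight $\infty$. Then there is a chain $P_1,\dots,P_p=P$ with
\[
\Lambda(f)\le\sum_{k=1}^{p-1}c_k\,\pi(P_{k+1}).
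\]
\end{theorem}
\begin{proof}
We use induction on $p$. If $p=1$, the links have no vertices at any scale, so $\Lambda(f)=0$. Let $p\ge2$.

\smallskip\noindent\textbf{Step 1:} We may assume that $P$ is a twin partition.

In a block $A$, choose $a$ with $\|f_a\|_1$ maximal. Replace the other points $v\in A$, one at a time, by clones of $a$. The links of points of $A$ contain no vertex of $A$, so each replacement leaves the links of the other points of $A$ unchanged. By Lemma \ref{lem:Lambda}, a replacement $f\mapsto f'$ satisfies
\[
\Lambda(f')=\Lambda(f-v)+\|f_a\|_1\ge\Lambda(f-v)+\|f_v\|_1\ge\Lambda(f).
\]
Do this in every block. The hypothesis on $P$ is preserved, and $\Lambda$ does not decrease.

\smallskip\noindent\textbf{Step 2:} If $g$ is obtained by removing the last step, then $\Lambda(f)\le\Lambda(g)+c_{p-1}\pi(P)$.

Let $A,B,t$ be as in (\ref{eq:last}). We may assume $t<\infty$. Let $V_0$ contain one point from each block. Order $V$ by listing $V_0$ first, in an order that is optimal for $g|_{V_0}$, and then the other points arbitrarily. Each $v\notin V_0$ has an earlier twin, so repeated use of Lemma \ref{lem:Lambda} gives $\Lambda(g,\prec)=\Lambda(g)$.

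By (\ref{eq:last}), $f_v^\prec$ and $g_v^\prec$ have the same complexes for $r<t$. For $r\ge t$, the complex of $f_v^\prec$ is a fixed complex $L_v$, namely the restriction of $K(P)$ to the predecessors of $v$ outside the block of $v$. Hence, for $k\geq 1$,
\[
N_{k-1}(f_v^\prec)\le N_{k-1}(g_v^\prec)+\beta_{k-1}(L_v).
\]
If $v\in V_0$, then $L_v$ is a simplex or $\{\emptyset\}$, and $\beta_{k-1}(L_v)=0$. If $v\notin V_0$, then $L_v$ is a join of $p-1$ non-empty discrete sets, so its homology lies in degree $p-2$. Its dimension is
\[
\pi\big(P|_{\{u\preceq v\}}\big)-\pi\big(P|_{\{u\prec v\}}\big).
\]
These differences add up to $\pi(P)-\pi(P|_{V_0})=\pi(P)$. Therefore $\Lambda(f,\prec)\le\Lambda(g)+c_{p-1}\pi(P)$.

\smallskip\noindent\textbf{Step 3:} Merge $A$ and $B$ to obtain a partition $P_{p-1}$. Every pair inside a block of $P_{p-1}$ has weight $\infty$ for $g$. Apply the induction hypothesis to $g$ and $P_{p-1}$, and use Step 2.
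\end{proof}

\begin{corollary}\label{cor:bound}
Let $f$ be a flag filtration on $n\geq1$ points. Then $N_k(f)\le T(n,k)$ for all $k\ge0$. If $k\ge1$, there is an order $\prec$ with $\sum_vN_{k-1}(f_v^\prec)\le T(n,k)$.
\end{corollary}
\begin{proof}
For $k\ge1$, take $c_k=1$ and all other coefficients 0. Apply Theorem \ref{thm:sym} to the partition into singletons, and then Lemma \ref{lem:Lambda}. For $k=0$, note that $N_0=0$ on one point and $N_{-1}\le1$ always. Lemma \ref{lem:link} then gives $N_0(f)\le n-1=T(n,0)$.
\end{proof}
Together with the Tur\'an spaces, this proves Theorem \ref{thm:main}.A.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
The upper bound follows from Lemma \ref{lem:Lambda} and Theorem \ref{thm:sym}, applied to the partition into singletons. Conversely, take a chain $P_1,\dots,P_n$. For $x\ne y$, set $d_X(x,y):=1+i/n$, where $i$ is the largest index for which $x$ and $y$ share a block of $P_i$. These values lie in $[1,2]$, so $d_X$ is a metric. The complexes $\VR_r(X)$ are $K(P_1)\subset\dots\subset K(P_n)$, and hence $|\dgm_k(X)|=\pi(P_{k+1})$ for $0\le k\le n-1$.
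\end{proof}

\begin{corollary}\label{cor:all}
The maximum of $\sum_{k\ge0}|\dgm_k(X)|$ over $n$-point metric spaces is $\Theta(4^{n/5})$.
\end{corollary}
\begin{proof}
Let $\theta=0.99$. The inequality $a-1\le4^{a/5}\theta^{|a-5|}$ can be checked directly for $1\le a\le5$. It follows for larger integers because $5/4<4^{1/5}\theta$. Multiplying over blocks gives $T(n,k)\le4^{n/5}\theta^{|n-5(k+1)|}$, whose sum over $k$ is $O(4^{n/5})$. For the lower bound, $T(n,\lfloor n/5\rfloor-1)\ge4^{\lfloor n/5\rfloor}$ when $n\geq5$.
\end{proof}

\subsection{Total persistence}
\begin{proof}[Proof of Theorem \ref{thm:total}]
Let $f=\diam$, and take the order $\prec$ from Corollary \ref{cor:bound}. Let $\mathcal I$ be the multiset of all intervals of the modules $\PH_{k-1}(f_v^\prec)$, $v\in X$. Then $|\mathcal I|\le T(n,k)$.

The vertices of $K_r(f_v^\prec)$ are within distance $r$ of $v$, so they span a simplex of $K_{2r}(f_v^\prec)$. Since $k-1\ge0$, the map on $\Ht_{k-1}$ from scale $r$ to scale $2r$ is zero. Thus every interval of $\mathcal I$ is contained in an interval $[t,2t)$ with $t>0$. By repeated use of Lemma \ref{lem:link},
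\begin{equation}\label{eq:betti}
\beta_k(\VR_r(X))\le\sum_{I\in\mathcal I}\mathbf 1_I(r).
\end{equation}
Integrating against $\mu$ gives the first inequality. The Tur\'an spaces, with $t$ varying, show that it is optimal.

The measure $dr/(r\ln2)$ gives the logarithmic bound. Let $R:=\rad(X)$. The complex $\VR_r(X)$ is a cone for $r\ge R$, so Lebesgue measure on $(0,R)$ gives the last bound. Tur\'an spaces attain it.

For the converse we use Theorem \ref{thm:equal} below, whose proof does not depend on the present one. Suppose that the last bound is attained. Then $|\mathcal I|=T(n,k)$, every $I\in\mathcal I$ meets $(0,R)$ in exactly $[R/2,R)$, and (\ref{eq:betti}) is an equality almost everywhere on $(0,R)$. By right continuity, $\beta_k(\VR_r(X))=T(n,k)$ for all $r\in[R/2,R)$. Apply Theorem \ref{thm:equal} to the filtration that is $0$ on $\VR_r(X)$ and $\infty$ elsewhere. It shows that $\VR_r(X)=K(Q)$ for a balanced partition $Q$ with $k+1$ blocks. These complexes are nested and have the same number of edges, so $Q$ does not depend on $r$. Distances between blocks are therefore at most $R/2$, and distances within blocks are at least $R$. The triangle inequality forces equality in both.
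\end{proof}

\section{Spaces with the largest diagrams}
Throughout this section, $k\ge1$ and $n\ge2k+2$. We prove Theorem \ref{thm:main}.B for all flag filtrations.

\begin{defn}\label{def:anti}
Let $Q$ be a partition of $V$ into $k+1$ blocks, each with at least two points. A \emph{cross pair} is a pair of points from different blocks. We say that $Q$ is \emph{antipodal} for $f$ if
\[
f(uv)<f(xy)
\]
whenever $x\ne y$ lie in one block $C$ and $uv$ is a cross pair with $\{u,v\}\cap C\subset\{x,y\}$.
\end{defn}
The condition on $x,y,u,v$ says that they lie in a set formed by two points from each block. So this is the property in Theorem \ref{thm:main}.B. Note that the cross pairs of an antipodal partition have finite weight.

\begin{theorem}\label{thm:equal}
A flag filtration $f$ on $n$ points satisfies $N_k(f)=T(n,k)$ if and only if it has a balanced antipodal partition.
\end{theorem}

\begin{example}[The Tur\'an graph need not occur at any scale]\label{ex:five}
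Let $X=\{a,b,x,y,z\}$. Choose distances in $[1,2]$ that increase strictly in the order
\[
ax,\ bx,\ ay,\ by,\ bz,\ xy,\ az,\ xz,\ yz,\ ab.
\]
The partition $\{\{a,b\},\{x,y,z\}\}$ is antipodal. Directly, the cycle $axby$ is born with the edge $by$ and dies with $xy$. The cycle $axbz$ is born with $az$ and dies with $xz$. Thus $|\dgm_1(X)|=2=T(5,1)$. However, the graph with six edges contains the triangle $axy$, so it is not $K_{2,3}$. The criterion for $k=1$ stated in \cite{BB} asks that the filtration pass through the Tur\'an graph. That condition is sufficient, but this example shows that it is not necessary.
\end{example}

\begin{lemma}\label{lem:births}
Let $Q$ be antipodal for a flag filtration $f$. Let $Z_r$ and $Z_{<r}$ be the spaces of $k$-cycles of $K_r(f)\cap K(Q)$ and $K_{<r}(f)\cap K(Q)$. Then at least $\dim(Z_r/Z_{<r})$ intervals of $\PH_k(f)$ are born at $r$. In particular, $N_k(f)\ge\pi(Q)$.
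\end{lemma}
\begin{proof}
A cycle in $Z_r\setminus Z_{<r}$ has a non-zero coefficient on a $k$-simplex $\tau\in K(Q)$ with $f(\tau)=r$. This value is the weight of a cross pair $uv\subset\tau$. Given $y\notin\tau$, let $x$ be the vertex of $\tau$ in the block of $y$. Then $f(xy)>f(uv)=r$, so $\tau$ is a maximal simplex of $K_r(f)$.

It follows that $\tau$ has coefficient 0 in every boundary of $K_r(f)$, as well as in every chain of $K_{<r}(f)$. Hence $Z_r/Z_{<r}$ injects into the cokernel that counts births at $r$. Finally, $\dim Z_r=\pi(Q)$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Lemma \ref{lem:births} and Corollary \ref{cor:bound} show that the condition is sufficient. For necessity, write $T:=T(n,k)$ and $m:=\lfloor n/(k+1)\rfloor\ge2$, and suppose $N_k(f)=T$. We use induction on the number $p$ of blocks in a twin partition $P$ for $f$. The partition into singletons is always such a partition.

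If $p\le k+1$, all the complexes have dimension at most $k$, so the maps of $\PH_k(f)$ are injective. Then $T$ is the $k$-th Betti number of the last complex. Since $T>0$, that complex has a $k$-simplex. Thus $p=k+1$ and, as $P$ is a twin partition, the last complex is $K(P)$. So $\pi(P)=T$ and $P$ is balanced. It is antipodal because its cross pairs are exactly the pairs of finite weight.

From now on $p>k+1$. Remove the last step to obtain $g$, with $A,B,t$ as in (\ref{eq:last}).

\smallskip\noindent\textbf{Step 1:} $N_k(g)=T$, and every antipodal partition for $g$ is antipodal for $f$.

This is clear if $t=\infty$, so let $t<\infty$. Since $\Ht_k(K(P))=0$, all $T$ intervals of $\PH_k(f)$ are born before $t$. Then $\PH_k(g)$ also has $T$ intervals born before $t$. By Corollary \ref{cor:bound} it has no others.

Let $Q$ be antipodal for $g$. The pairs between $A$ and $B$ have weight $\infty$ for $g$, so $A\cup B$ lies in one block of $Q$. These are the only pairs on which $f$ and $g$ differ, and $f$ gives them weight $t$. Every cross pair of $Q$ has weight at most $t$, by the choice of $t$. It remains to exclude a cross pair of weight exactly $t$. Such a pair lies in a set formed by two points from each block of $Q$. The fundamental cycle of the cross-polytope on this set belongs to $Z_t\setminus Z_{<t}$. By Lemma \ref{lem:births}, an interval of $\PH_k(g)$ is born at $t$, which is a contradiction.

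\smallskip\noindent\textbf{Step 2:} The two symmetrizations of $g$ are extremal.

Fix $a\in A$ and $b\in B$. Obtain $g'$ from $g$ by replacing all points of $B$ by clones of $a$. Obtain $g''$ by replacing all points of $A$ by clones of $b$. By Lemma \ref{lem:link} and Corollary \ref{cor:bound},
\[
N_k(g|_{V\setminus B})+|B|\,N_{k-1}(g_a)=N_k(g')\le T=N_k(g)\le N_k(g|_{V\setminus B})+|B|\,N_{k-1}(g_b).
\]
Thus $N_{k-1}(g_a)\le N_{k-1}(g_b)$, and by symmetry the two numbers are equal. Hence $N_k(g')=N_k(g'')=T$.

Both $g'$ and $g''$ have twin partitions with $p-1$ blocks. By induction, they have balanced antipodal partitions $Q'$ and $Q''$. In each of these, $A\cup B$ lies in one block. Recall that $g=g'$ outside $B$, and $g=g''$ outside $A$.

\smallskip\noindent\textbf{Step 3:} If $Q'=Q''$, this partition is antipodal for $g$.

Take $x,y,u,v$ as in Definition \ref{def:anti}. If $\{x,y,u,v\}$ misses $A$ or $B$, the required inequality is inherited from $g''$ or $g'$. Otherwise this set contains a point of $A$ and a point of $B$. They share a block, so they must be $x$ and $y$, and $g(xy)=\infty$. The cross pair $uv$ misses $A$ or $B$, so $g(uv)<\infty$.

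\smallskip
It remains to rule out $Q'\ne Q''$. Assume that they differ.

\smallskip\noindent\textbf{Step 4:} After possibly exchanging the roles of $A$ and $B$,
\begin{equation}\label{eq:exc}
Q'=\{A\cup B,\ D\cup\{z\},\ R_1,\dots,R_{k-1}\},\qquad Q''=\{A\cup B\cup\{z\},\ D,\ R_1,\dots,R_{k-1}\},
\end{equation}
where $|A\cup B|=|D|=m$.

Let $W:=V\setminus(A\cup B)$. A \emph{piece} of $Q'$ or $Q''$ is a non-empty intersection of one of its blocks with $W$. Each partition has $k$ \emph{large} pieces, which are whole blocks of size $m$ or $m+1$. It has at most one other piece, which we call \emph{small}; its size is at most $m-1$.

If a piece of $Q'$ and a piece of $Q''$ share a point $x$, then they are nested. Otherwise, pick $y$ that lies only in the first and $y'$ that lies only in the second. Then $Q'$ gives $g(xy')<g(xy)$, and $Q''$ gives the reverse inequality.

The large pieces determine the partition. Since $Q'\neq Q''$, some piece of one partition is a union of two or more pieces of the other. Call such a piece \emph{split}. By the size constraints, it is the union of a large piece of size $m$ and a small piece of size 1. By symmetry, we may assume that $D\cup\{z\}$ is a split piece of $Q'$, where $\{z\}$ is the small piece of $Q''$. There is no other split piece of $Q'$, as $Q''$ has only one small piece.

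Suppose that $Q''$ had a split piece $E\cup\{z'\}$, where $\{z'\}$ is the small piece of $Q'$. It would be disjoint from $D\cup\{z\}$. For $x\in D$ and $e\in E$, the partition $Q'$ would give $g(ez')<g(xz)$, and $Q''$ would give the reverse inequality. So $Q''$ has no split piece, and the remaining pieces of the two partitions coincide. This proves (\ref{eq:exc}). Both $A\cup B$ and $A\cup B\cup\{z\}$ are blocks of balanced partitions, so $|A\cup B|=m$.

\smallskip\noindent\textbf{Step 5:} The configuration (\ref{eq:exc}) is impossible.

Let $R:=\bigcup_iR_i$ and $\rho:=\prod_i(|R_i|-1)$. We build the link $g_z$ from its restriction to $A\cup R$. We add the points of $D$ one at a time, and then the points of $B$. By Lemma \ref{lem:link}, adding $y$ increases $N_{k-1}$ by at most $N_{k-2}(h)$. Here $h(\sigma):=g(\sigma\cup\{y,z\})$, and $\sigma$ ranges over sets of points already present.

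For $r<g(yz)$, the complex $L:=K_r(h)$ is void. We claim that for $r\ge g(yz)$ it is a join of $k$ complexes that each have a vertex.
\begin{itemize}
\item Let $y\in D$. The pair $yz$ lies in a block of $Q'$, so all cross pairs of $Q'$ inside $A\cup R\cup\{y,z\}$ have weight less than $r$. Thus all points of $A\cup R$ are vertices of $L$, and vertices from different sets among $A,R_1,\dots,R_{k-1}$ are adjacent. Any other vertex $y'$ of $L$ lies in $D$ and has $g(y'z)\le r$. The same reasoning applied to $y'z$ shows that $y'$ is adjacent to all of $R$. So $L$ is the join of its restrictions to $A\cup D,R_1,\dots,R_{k-1}$.
\item Let $y\in B$. No point of $A\cup B$ is a vertex of $L$. The pair $yz$ lies in a block of $Q''$, so all cross pairs of $Q''$ inside $D\cup R\cup\{y,z\}$ have weight less than $r$. So $L$ is the join of its restrictions to $D,R_1,\dots,R_{k-1}$.
\end{itemize}
In both cases $N_{k-2}(h)=0$. Since $|A|\le m-1$, Corollary \ref{cor:bound} gives
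\[
N_{k-1}(g_z)\le T(|A|+|R|,k-1)<T(m+|R|,k-1)=(m-1)\rho.
\]
It also gives $N_k(g-z)\le T(n-1,k)=(m-1)^2\rho$. By Lemma \ref{lem:link}, $N_k(g)<m(m-1)\rho=T$. This contradicts Step 1 and finishes the proof.
\end{proof}

\section{A geometric algorithm for $n=2k+2+j$}\label{sec:algo}
For a graph $G$, let $\Ind(G)$ be the complex of its independent sets. Then $\VR_r(X)=\Ind(G_r)$, where the edges of $G_r$ are the pairs at distance greater than $r$. We first reduce $X$ to a subspace whose size depends only on $j$. Then we compute the diagram of that subspace.

\subsection{Reduction to a small subspace}
If a graph has $2k+2+j$ vertices, we say that it has \emph{excess} $j$ in degree $k$. When the excess is negative, $\Ht_k$ of its independence complex vanishes. This follows from Corollary \ref{cor:bound} for $k\ge0$ and is trivial for $k<0$.

\begin{lemma}\label{lem:excess}
Let $G$ be a graph with excess $j\ge0$ in degree $k$.
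\begin{enumerate}
\item Let $F$ be a spanning subgraph of $G$. Suppose that every edge of $G$ outside $F$ has an endpoint of degree at least $j+2$ in $F$. Then the inclusion $\Ind(G)\subset\Ind(F)$ induces an isomorphism on $\Ht_k$.
\item If $\Ht_k(\Ind(G))\ne0$, there is a set $S$ of at most $3j$ vertices such that $G-S$ has maximum degree at most 1.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a vertex of degree $\delta$, and let $N[x]$ consist of $x$ and its neighbors. The link of $x$ in $\Ind(G)$ is $\Ind(G-N[x])$. The graph $G-N[x]$ has excess $j-\delta+1$ in degree $k-1$.

1. If $\delta\ge j+2$, this link has no homology in degrees $k-1$ and $k$. By (\ref{eq:les}), $\Ind(G-x)\subset\Ind(G)$ is an isomorphism on $\Ht_k$. Now delete the edges outside $F$ one at a time. Each has an endpoint $x$ whose degree is at least $j+2$ both before and after the deletion, and the deletion does not change $G-x$. Hence each deletion induces an isomorphism.

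2. We use induction on $j$. If all degrees are at most 1, take $S=\emptyset$. Otherwise choose $x$ with $\delta\ge2$. By (\ref{eq:les}), either $\Ht_k(\Ind(G-x))\ne0$ or $\Ht_{k-1}(\Ind(G-N[x]))\ne0$. In the first case we have deleted one vertex and lowered the excess by 1. In the second we have deleted $\delta+1\le3(\delta-1)$ vertices and lowered the excess by $\delta-1$. The new excess is non-negative because the homology is non-zero, so the induction hypothesis applies.
\end{proof}

\begin{defn}
Let $|X|=2k+2+j$ with $j\geq0$, and set $\kappa:=3j(2j+5)$. Go through the pairs of points from longest to shortest, breaking ties arbitrarily. \emph{Keep} a pair if each of its endpoints lies in fewer than $j+2$ pairs kept so far. Let $F_r$ be the graph on $X$ formed by the kept pairs of length greater than $r$. A point is \emph{central} in a graph if its component has at least three points. Define:
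\begin{itemize}
\item $r_b$, the least $r\ge0$ for which $F_r$ has at most $\kappa$ central points;
\item $Y$, the set of central points of $F_{r_b}$, and $\ell:=(|Y|-j-2)/2$;
\item $r_d$, the least $r\ge r_b$ for which some point of $X\setminus Y$ is isolated in $F_r$, or $\infty$ if $Y=X$.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:kernel}
We have $\Ht_k(\VR_r(X))=0$ for $r\notin[r_b,r_d)$. If $r_b<r_d$, then $\ell$ is an integer and
\[
\Ht_k(\VR_r(X))\cong\Ht_\ell(\VR_r(Y)),\quad\text{naturally in } r\in[r_b,r_d).
\]
Thus $\dgm_k(X)$ consists of the non-empty intersections of $[r_b,r_d)$ with the degree $\ell$ intervals of $Y$.
\end{theorem}
\begin{proof}
A discarded pair has an endpoint in $j+2$ kept pairs that are at least as long. So the first part of Lemma \ref{lem:excess} applies to $F_r\subset G_r$, and we may replace $\VR_r(X)$ by $\Ind(F_r)$.

\smallskip\noindent\textbf{Case 1:} $r<r_b$.

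Suppose that $\Ht_k(\Ind(F_r))\ne0$, and take $S$ from Lemma \ref{lem:excess}. Each central point lies in $S$ or in a component of $F_r-S$ adjacent to $S$. Those components have at most two points, and $F_r$ has maximum degree at most $j+2$. So there are at most $3j(1+2(j+2))=\kappa$ central points. This contradicts $r<r_b$.

\smallskip\noindent\textbf{Case 2:} $r\ge r_d$.

The graph $F_r$ has an isolated vertex, so $\Ind(F_r)$ is a cone.

\smallskip\noindent\textbf{Case 3:} $r_b\le r<r_d$.

The graph $F_r$ is the disjoint union of the induced subgraph $F_r[Y]$ and a fixed perfect matching of $X\setminus Y$. The matching has $k-\ell$ edges. Hence $\Ind(F_r)$ is the join of $\Ind(F_r[Y])$ with $k-\ell$ copies of the 0-sphere, and $\Ht_k(\Ind(F_r))\cong\Ht_\ell(\Ind(F_r[Y]))$. Points of $Y$ have the same degree in $F_r[Y]$ as in $F_r$, and $Y$ has excess $j$ in degree $\ell$. So Lemma \ref{lem:excess} also applies to $F_r[Y]\subset G_r[Y]$, which gives the stated isomorphism. All maps used commute with increasing $r$.
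\end{proof}

\begin{remark}[The case $j=0$]
Here $Y=\emptyset$, $\ell=-1$, and $\Ht_{-1}(\VR_r(Y))=\F$ for all $r$. The graph $F_r$ has maximum degree at most 1 exactly when $G_r$ does, and then the two graphs are equal. So $r_b=t_b(X)$ and $r_d=\max(t_b(X),t_d(X))$. This recovers the formula in \cite[Theorem 4.4]{GM}.
\end{remark}

\subsection{Computing the diagram of the subspace}
Matrix reduction on all subsets of $Y$ would cost $2^{O(j^2)}$. The next result gives the right order in the exponent. We count comparisons and operations in $\F$ at unit cost.

\begin{prop}\label{prop:scan}
If $Y$ is a metric space with $2\ell+2+j$ points, where $\ell,j\ge0$, then $\dgm_\ell(Y)$ can be computed with $2^{O(j)}|Y|^{O(1)}$ operations.
\end{prop}
\begin{proof}
For each value $r$ of $d_Y$, including $0$, choose greedily a maximal family of disjoint three-vertex paths in the graph $G_r$ of $Y$. Let $r_0$ be the least value for which this family has at most $3j$ members, and let $S$ be the set of their vertices. Then $|S|\le9j$. By the second part of Lemma \ref{lem:excess}, $\Ht_\ell(\VR_r(Y))=0$ for $r<r_0$. We may therefore use the filtration $f:=\max(r_0,\diam)$.

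By maximality, the components $M_1,\dots,M_q$ of $G_{r_0}-S$ have at most two points each. Points in different components are within distance $r_0$. So, for $\sigma\subset S$ and $\tau_i\subset M_i$,
\begin{equation}\label{eq:max}
f(\sigma\cup\tau_1\cup\dots\cup\tau_q)=\max\{f(\sigma),f(\sigma\cup\tau_1),\dots,f(\sigma\cup\tau_q)\}.
\end{equation}

Consider chain complexes with a homogeneous basis in which each basis element $e$ has a \emph{label} $(\sigma(e),t(e))\in2^S\times[r_0,\infty)$. Order the labels coordinatewise. A linear map is \emph{monotone} if it sends each basis element to a combination of basis elements with smaller or equal labels. We require the differential to be monotone. Two such complexes are \emph{equivalent} if they are chain homotopy equivalent through monotone maps and homotopies. Let $C_i$ be the chain complex of the full simplex on $S\cup M_1\cup\dots\cup M_i$, where the simplex $\gamma$ has label $(\gamma\cap S,f(\gamma))$. We use two operations.

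\smallskip\noindent\textbf{Extension.} Tensor a labeled complex with the chain complex of the full simplex on $M_i$, in which $\tau$ is given degree $|\tau|$. Label $e\otimes\tau$ by
\[
\big(\sigma(e),\ \max\{t(e),f(\sigma(e)\cup\tau)\}\big).
\]
If $\varphi$ is monotone, so is $\varphi\otimes\mathrm{id}$. Hence extension preserves equivalence. It multiplies the dimension by at most 4, and by (\ref{eq:max}) it turns $C_{i-1}$ into $C_i$.

\smallskip\noindent\textbf{Cancellation.} Suppose that $e'$ has coefficient $\lambda\ne0$ in $\partial e$, and that $e$ and $e'$ have the same label. Delete $e$ and $e'$. For every other basis element $x$, replace $\partial x$ by $\partial x-\lambda^{-1}\langle\partial x,e'\rangle\,\partial e$, with the coordinates of $e$ and $e'$ dropped. This is Gaussian elimination, which gives a homotopy equivalent complex \cite{BN}. The maps and the homotopy are built from $\partial$, coordinate inclusions and projections, and the map $e'\mapsto\lambda^{-1}e$. All of these are monotone, so the new complex is equivalent to the old one.

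\smallskip
Start with $C_0$, which has dimension $2^{|S|}$. For $i=1,\dots,q$, extend by $M_i$ and then cancel for as long as possible. This produces a complex $C_i'$ equivalent to $C_i$. We now bound its dimension.

The basis elements with a given label $(\sigma,t)$ span a subquotient complex, whose homology is invariant under equivalence. For $C_i'$, this subquotient has zero differential. For $C_i$, it is a shift of the relative chain complex of $(L_t,L_{<t})$, where
\[
L_t:=\{\tau\subset M_1\cup\dots\cup M_i:f(\sigma\cup\tau)\le t\}
\]
and $L_{<t}$ is defined with strict inequality. By (\ref{eq:max}), each of $L_t$ and $L_{<t}$ is void or is a join of complexes with at most two vertices. So each has total Betti number at most 1. Hence $C_i'$ has at most two basis elements with each label, and
\[
\dim C_i'\le2^{9j+1}|Y|^2.
\]
Each of the $q\le|Y|$ rounds takes time polynomial in this bound.

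Finally, forget the first coordinate of the labels in $C_q'$. The result is a filtered chain complex with the persistent homology of $f$. Its diagram is found by the standard reduction in cubic time \cite{ZC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
Put all pairs in a heap, in time $O(n^2)$. Extract them from longest to shortest, maintaining the graph of kept pairs and its components. Stop as soon as this graph has more than $\kappa$ central points. Then $r_b$ is the length of the last extracted pair, or 0 if the process never stops in this way. The kept pairs determine $Y$ and $r_d$.

Just before the last extraction, each extracted pair either contains one of at most $\kappa$ central points or is an isolated kept edge. So at most $\kappa n+n/2+1$ pairs are extracted, at a cost of $O(\log n)$ each. The total is $O(n^2+(\kappa+1)n\log n)$, which is $O(n^2)+(j+1)^{O(1)}$.

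If $r_b=r_d$, the diagram is empty. Otherwise, compute the degree $\ell$ intervals of $Y$ and apply Theorem \ref{thm:kernel}. This is immediate if $\ell<0$. If $\ell\geq0$, it takes $2^{O(j)}$ operations by Proposition \ref{prop:scan}, since $|Y|\le\kappa$.
\end{proof}

\section{Discussion and Questions}
The bounds above hold for every diagram in every persistence set $\mathbf D^{\VR}_{n,k}$, and they are optimal over all metric spaces. They do not describe these sets completely. We leave the following questions open.
\begin{itemize}
\item \textbf{Which diagrams occur on $2k+2+j$ points?} Theorem \ref{thm:kernel} shows that they are all restrictions of diagrams of spaces with $O(j^2)$ points. We have no explicit description for general $j$.
\item \textbf{Can the two main bounds be merged?} For $k\geq1$, both $\sum 1$ and $\sum\log_2(d/b)$, taken over $\dgm_k(X)$, are at most $T(n,k)$. Is the same true of $\sum\max\{1,\log_2(d/b)\}$? Our results give only $2T(n,k)$.
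\item \textbf{What are the sharp bounds in a fixed ambient space?} Tur\'an spaces with $k\geq1$ are not Euclidean, and Betti numbers of Euclidean Vietoris-Rips complexes obey stronger bounds \cite{Gof}. It would be interesting to know the analogues of Theorems \ref{thm:main} and \ref{thm:total} for subsets of a given Euclidean space or sphere.
\end{itemize}

\end{document}
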